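\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}

\begin{document}
\title[Points of low degree on Fermat curves]{Points of low degree on Fermat curves of prime exponent below $30$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debarre and Klassen showed that the Fermat curve $x^p+y^p+z^p=0$ of prime exponent $p$ has only finitely many points of degree at most $p-2$. Conjecturally they all lie on the line $x+y+z=0$, and this is known for $p\le 7$. We prove the conjecture for $p=11,13,17,19,23$ and $29$.
\end{abstract}

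\maketitle

\section{Introduction}
Let $p\ge5$ be a prime and let $\omega$ be a primitive cube root of unity. The Fermat curve $F:x^p+y^p+z^p=0$ contains the points
\[
(0:-1:1),\quad (-1:0:1),\quad (-1:1:0),\qquad P_\pm=(1:\omega^{\pm1}:\omega^{\mp1}).
\]
(We call the first three the cusps.) All five lie on the line $L:x+y+z=0$, which for $p\ge11$ meets $F$ in further points of degree less than $p-2$. The other rational lines through a cusp give infinitely many points of degree $p-1$. Debarre and Klassen~\cite{DK} proved that there are only finitely many points of degree at most $p-2$ over $\Q$, and observed that all the known ones lie on $L$. The assertion that there are no others is the Debarre--Klassen conjecture.

It was proved for $p=5$ by Klassen and Tzermias~\cite{KT} and for $p=7$ by Tzermias~\cite{Tz98}. In these cases the Jacobian of $F$ has finitely many rational points, which is never so for larger $p$~\cite{GR}. For $p=11$, Gross and Rohrlich~\cite{GR} found the points of degree at most $5$, and Tzermias~\cite{Tz03} studied those of degree $6$. For $p=13$, Tzermias~\cite{Tz04} found the quadratic points and bounded the number of cubic points. For $p=19$, McCallum and Tzermias~\cite{MT} found the quadratic points. See \cite{KS} for a survey. We settle the six primes after $7$.

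\begin{theorem}\label{thm:main}
Let $p$ be a prime with $11\le p\le 29$. Every point of degree at most $p-2$ on the curve $x^p+y^p+z^p=0$ satisfies $x+y+z=0$.
\end{theorem}

As in \cite{GR} (see also \cite{BS}), we replace a point by the sum of its conjugates and map this divisor to the Jacobians of quotient curves. Their Mordell--Weil groups may be infinite, but we find linear forms that vanish on them modulo $p$. This step builds on the descent of Faddeev~\cite{Fad} and on McCallum's use of $p$-adic integration at the bad prime $p$ \cite{Mc88,Mc94}. We then apply Chabauty's method to symmetric powers, following Klassen~\cite{Kla} and Siksek~\cite{Sik}, and treat all the quotient curves at once.

\section{Some Arithmetic of the Quotient Curves}

From now on $p\ge11$ is a regular prime; every prime below $37$ is regular. Let $g=(p-1)/2$, let $\zeta$ be a primitive $p$-th root of unity, and put $K=\Q(\zeta)$, $K_p=\Q_p(\zeta)$, $\calO=\Z_p[\zeta]$. Fix $\pi\in\calO$ with $\pi^{p-1}=-p$. We fix an embedding $\overline\Q\subset\overline\Q_p$ and normalize $\ord p=1$.

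Let $\calA$ be the set of triples $\tau=(\alpha,\beta,\gamma)$ of positive integers with sum $p$, and write $\tau!=\alpha!\,\beta!\,\gamma!$. The regular differentials on $F$ have the basis
\[
\eta_\tau=x^{\alpha-1}y^{\beta-p}\,dx\qquad(z=1,\ \tau\in\calA).
\]
A permutation of $x,y,z$ permutes the $\eta_\tau$ accordingly and multiplies them by its sign. For a divisor $D$ of degree $0$, let $\log D=(\int_D\eta_\tau)_\tau$ be the vector of its $p$-adic abelian integrals. Differences of cusps are torsion, so their logarithms vanish.

Let $\calR$ be the set of $r=(a,b,c)\in(\F_p^*)^3$ with $a+b+c=0$. Up to scaling, these are $p-2$ points of $L(\F_p)$. Let $\calA_r$ consist of the $g$ triples $\tau\in\calA$ with $\tau\equiv kr \pmod p$ for some $k\in\F_p^*$. For a vector $v=(v_\tau)$ in characteristic $p$, and $j\in\Z$, put
\[
I_j(r,v)=\sum_{\tau\in\calA_r,\ \tau\equiv kr}k^{1-j}\,\frac{v_\tau}{\tau!}.
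\]
This is homogeneous of degree $j-1$ in $r$. By Vandermonde's determinant, any $g$ consecutive $I_j(r,\cdot)$ form a basis of the dual of $\F_p^{\calA_r}$.

If $r$ is proportional to $(1,\sigma,-1-\sigma)$, with $1\le\sigma\le p-2$, then $(u,u',w)=(x^p,y^p,xy^\sigma)$ maps $F$ onto the genus $g$ curve
\[
C_r:\quad w^p=uu'^{\sigma},\qquad u+u'+1=0 .
\]
Its regular differentials are spanned by
\begin{equation}\label{eqn:eta}
\eta_\tau=\frac{w^\alpha u'^{(\beta-\sigma\alpha)/p}}{u'-\sigma u}\,\frac{dw}{w}\qquad(\tau\in\calA_r).
\end{equation}
We write $B$ for the cusp $(-1:0:1)$ and for its image on $C_r$. Let $\calJ_r$ be the Jacobian of $C_r$, and let $M_r$ be the reduction modulo $p$ of
\[
\Z_p^{\calA_r}\cap\big(\Q_p\text{-span of }\log\calJ_r(\Q)\big).
\]
For a vector $v$ indexed by $\calA$, the statement $v\in M_r$ refers to its coordinates in $\calA_r$. Our information about Mordell--Weil groups comes from the following result, which holds for all regular $p\ge 11$.

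\begin{theorem}\label{thm:parity}
Let $0\ne v\in M_r$. The least $j\ge-1$ with $I_j(r,v)\ne0$ is even and positive. In particular $I_0(r,\cdot)$ and $I_1(r,\cdot)$ vanish on $M_r$.
\end{theorem}

We need two lemmas. Write $T=(X,Y,Z)$ for a point of $L$, with $Z=1$ unless otherwise stated, and put
\[
T^\tau=X^\alpha Y^\beta Z^\gamma,\qquad \varphi=(X^p+Y^p+Z^p)/p\in\Z[X].
\]
In characteristic $p$ define
\[
\ell=\ell_r(T)=aY-bX,\qquad \theta=\frac{XY}{\ell}\frac{d}{dX},\qquad
A_j(r,T)=\sum_{\tau\in\calA_r,\ \tau\equiv kr}k^{-j}\,\frac{T^\tau}{\tau!}.
\]
Since $\theta T^\tau=kT^\tau$, we have $\theta A_j=A_{j-1}$.

\begin{lemma}\label{lem:A}
We have $A_0=\varphi$ and $A_{-1}=(X^pY-XY^p)/\ell=(X-X^p)/\ell$. For $j\ge0$, the function $A_j$ is given by a polynomial in $r$ and $X$ that is homogeneous of degree $j$ in $r$. At $r=(1,0,-1)$ this polynomial equals $\sum_{i=1}^{p-1}(-X)^i/i^{j+1}$.
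\end{lemma}
\begin{proof}
Take $r=(1,\sigma,-1-\sigma)$. Let $0<\alpha,\beta<p$ with $\beta\equiv\sigma\alpha$. By Wilson's theorem,
\begin{equation}\label{eqn:wilson}
\frac{(\sigma\alpha+1)\cdots(\sigma\alpha+\alpha-1)}{\alpha!}\equiv
\begin{cases}(-1)^{\alpha+\beta}/\tau!&\text{if }\alpha+\beta<p,\\0&\text{otherwise.}\end{cases}
\end{equation}
By Lagrange inversion, the left side is $(-1)^\alpha$ times the coefficient of $(X(1+X)^\sigma)^\alpha$ in $-\log(1+X)$. Modulo $(p,X^p)$ we have $-\log(1+X)\equiv\varphi$ and $(X(1+X)^\sigma)^\alpha\equiv(-1)^\beta X^\alpha Y^\beta$. Hence $A_0\equiv\varphi$ modulo $X^p$, and both have degree less than $p$. Applying $\theta$ gives $A_{-1}$.

Finally, $A_j$ has degree less than $p$, vanishes at $X=0$, and has derivative $A_{j-1}\cdot(a/X+b/(1+X))$. The remaining claims follow by integrating and truncating modulo $X^p$.
\end{proof}

Until the end of the proof of Theorem~\ref{thm:parity} we keep $r=(1,\sigma,-1-\sigma)$, so that $k=\alpha$. Choose an integer $X_0\ge2$ with $(1+\sigma)X_0\equiv-1\pmod p$, and put $X=X_0+s$. Then $\ell\equiv-(1+\sigma)s$. Let $E=p/s^{2p}$, and let $\calB$ be the ring of Laurent series in $s$ of the form $\sum_{i\ge0}f_i(s)E^i$ with $f_i\in\Z_p[s]$. These converge for $0\le\ord s<1/(2p)$.

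\begin{lemma}\label{lem:points}
There are series $\varepsilon\in1+E\calB$ and $\Phi_\tau,\Psi\in s^{-p}\calB$, with
\[
\Phi_\tau\equiv\frac{T^\tau}{\alpha\,\ell^p},\qquad \Psi\equiv\frac{\sigma\varphi}{\ell^p}\pmod p,
\]
having the following property. For $0\le\ord s<1/(2p)$ and $XY\ne0$, the formulae $u=X^p\varepsilon(s)$, $w=XY^\sigma$ define a point $P(s)$ of $C_r$, and
\[
\int_B^{P(s)}\eta_\tau=\Phi_\tau(s)\quad(\tau\in\calA_r),\qquad \frac1p\log\varepsilon(s)=\Psi(s).
\]
Moreover $\varepsilon(s)=1$ whenever $\varphi(X)=0$.
\end{lemma}
\begin{proof}
We seek $u=X^p(1+\xi)^{-\sigma}$ and $u'=Y^p(1+\xi)$. Put $\Delta=Y^p-\sigma X^p\in s^p\calB^*$. The equation $u+u'+1=0$ reads
\[
p\varphi+\Delta\xi+X^p\sum_{i\ge2}\binom{-\sigma}{i}\xi^i=0 .
\]
Dividing by $\Delta^2$ and solving for $\xi/\Delta$ by iteration gives $\xi\in-(p\varphi/\Delta)(1+E\calB)$. Then $u'-\sigma u\in\Delta(1+E\calB)$. Also $\xi\in E\calB$ and $\xi^2\in pE\calB$, so $\log(1+\xi)\in\xi(1+E\calB)$. This gives $\varepsilon=(1+\xi)^{-\sigma}$ and $\Psi$.

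Write \eqref{eqn:eta} as $w^\alpha h(u)\,dw/w$. On functions of $u$ we have $w\,d/dw=p\,\partial$, where $\partial=uu'(u'-\sigma u)^{-1}d/du$. Hence $\eta_\tau$ has the primitive
\[
\Phi=w^\alpha\sum_{i\ge0}\frac{(-p)^i\partial^ih}{\alpha^{i+1}}
=w^\alpha u'^{(\beta-\sigma\alpha)/p}\sum_{i\ge0}\frac{(-p)^ih_i(u)}{\alpha^{i+1}(u'-\sigma u)^{2i+1}},
\]
with $h_0=1$ and $h_i\in\Z[u]$. It converges where $u$ is integral and $\ord(u'-\sigma u)<1/2$. Its value at $P(s)$ is a series $\Phi_\tau$ of the stated form.

Through $P=P(s)$ there passes an analytic disc $\ord t>1/p$ inside this region, given by
\[
w=w(P)(1+t),\quad u=u(P)(1+t)^p(1+\xi_1)^{-\sigma},\quad u'=u'(P)(1+\xi_1).
\]
Here $\xi_1$ is a power series in $(1+t)^p-1$ without constant term, found as above; it converges because $\ord((1+t)^p-1)>1$. On the disc, $\Phi$ and the abelian integral from $B$ differ by a constant. The point $t=\zeta-1$ is the image of $P$ under $w\mapsto\zeta w$. This automorphism fixes $B$, and so multiplies both functions by $\zeta^\alpha\neq1$. The constant is therefore zero.
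\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Let $\Lambda$ be the pro-$p$ completion of $\calJ_r(K_p)$, and let $\Lambda_0$ be the image in it of $\calJ_r(K)\otimes\Z_p$. Both are $\calO$-modules through $w\mapsto\zeta w$. The kernel of $\log$ on $\Lambda$ is the torsion subgroup. Acting by $\pi$ multiplies the $\tau$-coordinate of $\log$ by $[\alpha]\pi$, where $[\alpha]$ is the Teichm\"uller representative.

The divisor of $u$ is $p$ times a rational divisor whose class generates $\calJ_r[1-\zeta]$. Evaluating $u$ on divisors gives the usual injective descent map
\[
\delta:\calJ_r(K')/(1-\zeta)\calJ_r(K')\longrightarrow K'^*/K'^{*p}
\]
for $K'=K$ and $K'=K_p$; see \cite{Fad} or \cite[Lemma 2.2]{Mc88}. The equation of $C_r$ shows that all valuations of a value of $u$ are divisible by $p$. As $p$ is regular, $\delta(\calJ_r(K))$ consists of classes of units, and these inject into $K_p^*/K_p^{*p}$ by Kummer's lemma \cite[Theorem 5.36]{Wa}. So $\Lambda_0\cap\pi\Lambda=\pi\Lambda_0$. Since also $\Lambda[\pi]\subset\Lambda_0$, the quotient $\Lambda/\Lambda_0$ is torsion-free.

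Next we construct elements of $\Lambda$. For $1\le n<p$ and suitable $t\in\calO$ put
\[
y(n,t)=\frac1{n(p-1)}\sum_{\chi^{p-1}=1}\chi\cdot\Big[\sum_{s^n=\chi t}(P(s)-B)\Big].
\]
For $-1\le j\le g-2$ and $2j+3\le n<p$, let
\[
y_{n,j}=y(n,\pi^j)\quad(j\ge0),\qquad y_{n,-1}=y(n,1)-y(n,1+\pi).
\]
All the $s$ that occur satisfy the hypotheses of Lemma~\ref{lem:points}. Let $G=\sum G_es^e$ be one of the series $\Phi_\tau$, $\Psi$. Its reduction involves only $s^{-1},\dots,s^{-p}$, and $\ord G_e\ge(-e-p)/(2p)$. Averaging $G$ with the weights that define $y(n,t)$ gives
\[
\sum_{i\equiv-1\bmod{(p-1)}}G_{in}\,t^i .
\]
Take $t=\pi^j$ with $j\ge0$. The term with $i=-1+(p-1)l$ is $G_{in}(-p)^{jl}\pi^{-j}$. If $l>0$ then $p\mid G_{in}$. If $l<0$ then $n\ge2j+3$ gives $\ord G_{in}>j|l|$. So the average lies in $\pi^{-j}(G_{-n}+p\Z_p)$. For $y_{n,-1}$ the corresponding value is $\pi G_{-n}$ modulo $\pi^2$.

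Let $\mathbf b_n\in\Z_p^{\calA_r}$ be the coefficient of $s^{-n}$ in $(\Phi_\tau)_\tau$. By Lemma~\ref{lem:A}, the coefficient of $s^{-n}$ in $\Psi$ reduces to $\sigma I_0(r,\mathbf b_n)$. Thus $\delta(y_{n,j})$ is the class of a unit $\varepsilon_{n,j}$, and
\begin{equation}\label{eqn:ynj}
\begin{aligned}
\pi^j\log y_{n,j}&\equiv\mathbf b_n\pmod{\pi^{j+2}},\\
\pi^jp^{-1}\log\varepsilon_{n,j}&\equiv\sigma I_0(r,\mathbf b_n)\pmod\pi .
\end{aligned}
\end{equation}

Now $I_{-i}(r,\mathbf b_n)$ is the coefficient of $s^{-n}$ in $A_{-i}/\ell^p$. For $i=1$ this function is a non-zero multiple of $s^{-p}-s^{-1}$. Applying $\theta$ repeatedly, we see that for $2\le i\le g$ it has a pole of order exactly $2i-1$. So a combination of $I_{-1},\dots,I_{-g}$ that kills $\mathbf b_n$ for all $2j+3\le n<p$ involves only the $I_{-i}$ with $i\le j+1$. Dually, modulo $p$, the span of these $\mathbf b_n$ contains every vector killed by $I_{-1},\dots,I_{-1-j}$. For $j=-1$ this is the whole space, so \eqref{eqn:ynj} and Nakayama's lemma give $\log\Lambda\supset\pi\calO^{\calA_r}$. Hence $\log(\pi\Lambda)\supset\pi^2\calO^{\calA_r}$.

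Lift the given $v$ to an integral vector in the span of $\log\calJ_r(\Q)$. Let $j\ge-1$ be least with $I_j(r,v)\ne0$; then $j\le g-2$. Put $v'_\tau=[\alpha]^{-j}v_\tau$, so that $I_i(r,v')=I_{i+j}(r,v)$. By the last paragraph, some $\Z$-linear combination $y$ of the $y_{n,j}$ satisfies $\pi^j\log y\equiv v'\pmod{\pi^{j+2}}$. Adding an element of $\pi\Lambda$, which does not change $\delta(y)$, we obtain $\log y=\pi^{-j}v'$. A non-zero multiple of $y$ now lies in $\Lambda_0$, and so $y\in\Lambda_0$.

Thus $\delta(y)$ is the class of a unit $\varepsilon_0$ of $K$. Since $\log\calO^*=\pi^2\calO$, it follows from \eqref{eqn:ynj} that
\[
\pi^jp^{-1}\log\varepsilon_0\equiv\sigma I_j(r,v)\not\equiv0\pmod\pi .
\]
But $\varepsilon_0/\overline{\varepsilon_0}$ is a root of unity, so $\log\varepsilon_0\in\Q_p(\pi^2)$, and $j$ is even. Also $\log\varepsilon_0$ has trace zero, whereas a unit of $\calO$ has non-zero trace. So $j\ne0$.
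\end{proof}

Let $Q\in F\cap L$ have unit coordinates and reduction different from $r$. It maps to a point $P(s)$ with $s$ a unit, so Lemma~\ref{lem:points} shows that the coordinates of $\log(Q-B)$ in $\calA_r$ are integral, and that
\begin{equation}\label{eqn:IQ}
I_j\big(r,\log(Q-B)\big)=A_j(r,Q)/\ell_r(Q)^p .
\end{equation}
Applied to the divisor $P_++P_--2B$ of Gross and Rohrlich, this yields one more vanishing form.

\begin{lemma}\label{lem:I3}
Let $p\in\{11,17,23,29\}$, and let $r\in\calR$ have distinct coordinates. Then $I_3(r,\cdot)$ vanishes on $M_r$.
\end{lemma}
\begin{proof}
As $p\equiv2\pmod3$, the vector $v_0=\log(P_++P_--2B)$ lies in every $M_r$. By \eqref{eqn:IQ} and Lemma~\ref{lem:A}, the function $(a^2+ab+b^2)I_j(r,v_0)$ is a form of degree $j+1$ on $L$, for $j=2,3$. It is alternating in $a,b,c$, because $P_++P_-$ is invariant under permutations. There is no non-zero alternating form of degree $4$ on $L$, so $I_3(r,v_0)=0$.

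For $j=2$ the form is a multiple of $(a-b)(b-c)(c-a)$. Its value at $(1,0,-1)$ is
\[
\sum_{i=1}^{p-1}\frac{(-1)^i(\omega^{i-1}+\omega^{1-i})}{i^3},
\]
which is $4,1,12,23$ modulo $11,17,23,29$ respectively. So $I_2(r,v_0)\ne0$. Given $v\in M_r$, subtract a multiple of $v_0$ to make $I_2$ vanish, and apply Theorem~\ref{thm:parity}.
\end{proof}

\section{Some $p$-adic Geometry}

On $L$ put $q=X^2+XY+Y^2$ and $J=q^3/(XYZ)^2$. The function $J$ identifies $L/S_3$ with $\mathbb P^1$, and is branched only over $0,27/4,\infty$. By Waring's formula,
\[
\varphi=\sum_{2i+3j=p}\frac1{i+j}\binom{i+j}{j}q^i(XYZ)^j=q^{i_0}(XYZ)^{2l+1}R_p(J),
\]
where $i_0\in\{1,2\}$ and $R_p\in\Z[J]$ is monic of degree $l=\lfloor(p-3)/6\rfloor$. So $F\cap L$ consists of the cusps, the points $P_\pm$, and the points with $R_p(J)=0$, which we call residual. In this section we assume:
\begin{equation}\label{eqn:H}
R_p\bmod p\ \text{ is separable and does not vanish at $0$ or $27/4$.}
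\end{equation}
The points of $F\cap L$ are then defined over the ring of integers $W$ of an unramified extension of $\Q_p$, and reduce bijectively onto the zeros of $\varphi$ modulo $p$. We use the same letter for such a point and its reduction. The residual points reduce to simple zeros. As $\varphi'=X^{p-1}-Y^{p-1}$, these are not $\F_p$-rational.

To each $Q\in F\cap L$ we attach a disc in $F$ with parameter $t$. If $Q=(x_0:y_0:1)$ is not a cusp, put $x=x_0(1+t)$ and $z=1$. If $Q=(0:-1:1)$, put $x=t$ and $z=1$. In both cases let $y(t)$ be the power series solution of the equation of $F$ that passes through $Q$. The other cusps are treated by permuting the coordinates cyclically. Since $dy/dx=-(x/y)^{p-1}$, the series $y(t)$ and all the $\int_0^t\eta_\tau$ lie in the ring of series $\sum a_nt^n/n!$ with $a_n\in W$. They converge for $\ord t>1/(p-1)$.

Suppose that $P\in F$ has degree $d\le p-2$ and does not lie on $L$. Its coordinates are non-zero, since the points with a zero coordinate, other than the cusps, have degree $p-1$. Let $D$ be the sum of its conjugates.

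\begin{lemma}\label{lem:disc}
Each conjugate of $P$ lies in the disc attached to exactly one $Q\in F\cap L$.
\end{lemma}
\begin{proof}
The conjugate is defined over an extension of $\Q_p$ in which every non-unit integer has valuation at least $1/(p-2)$. Its reduction lies on $L$; lift this to an unramified point $T$ of $L$. The $p$-th powers of corresponding coordinates of the two points differ by elements of valuation greater than $1$. Hence $\varphi(T)\equiv0$, and the conjugate has the same reduction as a unique $Q$. Its $x$-coordinate determines a $t$ with $\ord t\ge1/(p-2)$. Then $y/y(t)$ is a $p$-th root of unity with $\ord(y/y(t)-1)>1/(p-1)$, and so equals $1$.
\end{proof}

Let $n_Q$ be the number of conjugates in the disc of $Q$, let $t_1,\dots,t_{n_Q}$ be their parameters, and put
\[
D_0=\sum_Qn_QQ,\qquad h_Q(X)=\prod_i(1-t_iX)-1\in pW[X].
\]
The $h_Q$ are not all zero. Let $p^m$ be the largest power of $p$ dividing all of them. Let $\nu_Q$ be the degree of $p^{-m}h_Q$ modulo $p$, taken to be $0$ if this polynomial vanishes. Then $\nu_Q\le n_Q$, and some $\nu_Q$ is positive. Points conjugate over $\Q_p$ have the same $n_Q$ and the same $\nu_Q$.

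\begin{lemma}\label{lem:newton}
Fix $Q$, write $\nu=\nu_Q$, and put $c_n=p^{-m}\sum_it_i^n/n!$ for $n\ge1$. Then $c_n\in W$. If $c_n$ is a unit, then $n\le(i+1)\nu$, where $i=\lfloor(n-1)/p\rfloor$. If $\nu>0$, then $c_\nu$ is a unit.
\end{lemma}
\begin{proof}
Write $h_Q=\sum h_nX^n$. Expanding $\log(1+h_Q)$ shows that $c_n$ is a sum of terms
\[
\pm\frac{h_{n_1}\cdots h_{n_l}}{p^m\,l\,(n-1)!},\qquad n_1+\dots+n_l=n .
\]
In a non-zero term $pi<n\le l(p-2)$, so $l-i>2l/p$. The term has valuation at least $l-1-i-\ord(l\cdot i!)$, with equality only if every $n_k\le\nu$. If $l<p$, this bound is $l-1-i\ge0$. If $l\ge p$, it is positive, because
\[
\ord(l\cdot i!)\le\ord l!\le\frac{l-1}{p-1}\le\frac{2l}p-1<l-1-i .
\]
So a term that is a unit has $l=i+1$ and $n\le l\nu$. For $n=\nu$ there is exactly one such term.
\end{proof}

It follows that $p^{-m}\log(D-D_0)$ is integral. We write its reduction as $v=\sum_Qv^Q$, where $v^Q$ is the contribution of the disc of $Q$. Note that $v^Q=0$ if $\nu_Q=0$. The next lemma adapts Kummer's treatment of the first case of Fermat's Last Theorem.

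\begin{lemma}\label{lem:kummer}
Away from the cusps, $n_Q$ is constant on $S_3$-orbits. In particular $n_Q<p/2$ there.
\end{lemma}
\begin{proof}
Let $(x_i:y_i:z_i)$ be the conjugates of $P$, and let $f\in\Z[X]$ be a primitive polynomial proportional to $\prod(x_i+Xy_i)$. At a place above a prime $l\ne p$, scale each conjugate to be primitive. By Gauss's lemma, $f$ is then a unit times this product. At most one of the factors $x_i+\zeta^ky_i$ of $-z_i^p$ is a non-unit. So the valuation of $f(\zeta)$ is $p$ times that of $\prod z_i/y_i\in\Q_l(\zeta)$, the product being over those $i$ for which $x_i+\zeta y_i$ is a non-unit. Hence $f(\zeta)/f(\zeta^{-1})$ generates the $p$-th power of an ideal, and is a unit times a $p$-th power. Complex conjugation inverts it, so it is a power of $\zeta$ times a $p$-th power.

Over $\Z_p$ write $f=f_1f_2$, where $f_1=\prod(X-1-\xi_i)$ comes from the disc of $(-1:1:0)$, with $\xi_i=(1+t_i^p)^{1/p}-1$. By Lemma~\ref{lem:newton}, $p\mid c_n$ whenever $p\mid n$. So the power sums of the $\xi_i$, and hence their elementary symmetric functions, are divisible by $p^2$. Therefore $f_1(\zeta)/f_1(\zeta^{-1})$ is congruent modulo $p$ to a power of $-\zeta$. The $p$-th power of a unit of $\calO$ is congruent to an integer modulo $p$, so for some $C\in\F_p^*$ and some $k$,
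\[
f_2(X)=CX^kf_2(X^{-1})\quad\text{in }\ \calO/p=\F_p[X]/(X-1)^{p-1}.
\]
Let $Q^*$ be obtained from $Q$ by exchanging $x$ and $y$. Taking logarithmic derivatives, we find that
\[
\sum_{Q\text{ not a cusp}}(n_Q-n_{Q^*})\frac{Xy_Q}{x_Q+Xy_Q}
\]
is constant modulo $(X-1)^{p-2}$. This rational function has degree at most $p-3$, so it is constant. Thus $n_Q\equiv n_{Q^*}\pmod p$, and $n_Q=n_{Q^*}$. The same argument applies to the other transpositions.
\end{proof}

We now let $r$ vary.

\begin{lemma}\label{lem:poles}
Let $j\ge0$ and $\nu=\nu_Q$. In each case below, $I_j(r,v^Q)$ agrees, for $r\in\calR$ not proportional to $Q$, with a homogeneous rational function of degree $j-1$ on $L$ over $\overline\F_p$. This function is regular away from $Q$, and the order of its pole at $Q$ is exactly
\begin{enumerate}
\item[(i)] $\max(\nu-j,0)$, if $Q$ is a cusp;
\item[(ii)] $\max(2(\nu-j)-1,0)$, if $Q\notin L(\F_p)$;
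\item[(iii)] $\max(\nu-1,0)$, if $Q\in L(\F_p)$ is not a cusp and $j=0$.
\end{enumerate}
In case {\rm(iii)}, if $\nu=1$ then $I_0(Q,v^Q)\ne0$.
\end{lemma}
\begin{proof}
We may suppose that $\nu>0$. For (i), take $Q=(0:-1:1)$. Then $\eta_\tau=(-1)^{\beta-1}t^{\alpha-1}(1+t^p)^{\beta/p-1}dt$, and so
\[
v^Q_\tau=(-1)^\beta\sum_{i\ge0}d_{\alpha,i}\,\beta^i,
\]
where $d_{\alpha,i}$ is the reduction of a unit multiple of $c_{\alpha+pi}$ and does not depend on $\beta$. By Lemma~\ref{lem:newton}, $d_{\nu,0}\ne0$. Any other non-zero $d_{\alpha,i}$ has $\alpha+i\le\nu-i(p-1-\nu)$, and hence $\alpha+i<\nu$. By \eqref{eqn:wilson}, the value of $I_j(r,v^Q)$ at $r=(1,\sigma,-1-\sigma)$ is a polynomial in $\sigma$ of degree exactly $\nu-1$. In general it is $a^{j-1}$ times this polynomial at $b/a$, which proves (i).

Now let $Q=(x_0:y_0:1)$ not be a cusp. As $\nu<p/2$, only $c_1,\dots,c_\nu$ can be units. Since $dy/y=-(x/y)^p\,dx/x$, we have, for $\tau\equiv kr$,
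\[
\eta_\tau\equiv x_0^\alpha y_0^{\beta-p}(1+t)^{k\ell_r(Q)^p/y_0^p-1}\,dt\pmod{(p,t^{p-1})}.
\]
So $v^Q_\tau$ is $Q^\tau$ times a fixed polynomial of degree $\nu-1$ in $k\ell_r(Q)^p$. That is,
\begin{equation}\label{eqn:noncusp}
I_j(r,v^Q)=\sum_{n=1}^\nu d_n\,\big(\ell_r(Q)^p\big)^{n-1}A_{j-n}(r,Q),\qquad d_\nu\ne0,
\end{equation}
with $d_n$ independent of $r$. On $\calR$, the function $\ell_r(Q)^p$ is the linear form $ay_0^p-bx_0^p$.

If $N$ is a polynomial in $r$ and $X$, then
\[
\theta(N/\ell^e)=XY(\ell N'-ecN)/\ell^{e+2}.
\]
In case (ii), $X-X^p$ does not vanish at $Q$. So for $1\le i\le\nu$ the only pole of $A_{-i}(r,Q)$ is at $r=Q$, and has order $2i-1$. The form $ay_0^p-bx_0^p$ does not vanish there. With Lemma~\ref{lem:A}, this proves (ii).

In case (iii), $\ell_r(Q)^p=\ell_r(Q)$, and $X-X^p\equiv X-x_0$ modulo $(X-x_0)^p$. For $r$ not proportional to $Q$ we get $A_{-1}(r,Q)=0$ and
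\[
A_{-n}(r,Q)=\ell_r(Q)\cdot\theta^{n-2}(XY/\ell^3)\big|_Q\qquad(2\le n\le\nu).
\]
So the $n$-th term of \eqref{eqn:noncusp} has a pole of order $n-1$. Finally, $A_{-1}(r,Q)=1/c$ when $r$ is proportional to $Q$.
\end{proof}

Suppose that $n_Q$ is constant on the residual points. By Lemma~\ref{lem:kummer} this is automatic if $R_p$ is irreducible modulo $p$, since $S_3$ and Frobenius together act transitively on them. There are more than $(p-2)/2$ residual points, so the constant is at most $1$. Also $D_0$ is defined over $\Q$. Hence
\begin{equation}\label{eqn:rational}
\nu_Q\le1\ \text{ for residual }Q,\qquad v\in M_r\ \text{ for all }r\in\calR .
\end{equation}
We shall contradict \eqref{eqn:rational} by counting: a non-zero homogeneous rational function of degree $j-1$ on $L$ has $j-1$ more zeros than poles. When $p\equiv1\pmod3$ this works in general.

\begin{theorem}\label{thm:one}
Let $p\ge13$ be a regular prime with $p\equiv1\pmod3$, and suppose that $R_p$ is irreducible modulo $p$. Then every point of $F$ of degree at most $p-2$ lies on $L$.
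\end{theorem}
\begin{proof}
Condition \eqref{eqn:H} holds if $\deg R_p\ge2$, and also for $R_{13}=J+2$. Suppose that $P$ exists. Let $k$ be the number of the points $P_\pm$ with $\nu_Q>0$; these points come under Lemma~\ref{lem:poles}(iii). The rational function representing $I_0(r,v)$ has at most $p-2-k$ poles. By \eqref{eqn:rational} and Theorem~\ref{thm:parity} it has at least $p-2-k$ zeros. As its degree is $-1$, it vanishes identically.

So $\nu_Q\le1$ at $P_\pm$, and $\nu_Q=0$ elsewhere. One of $P_\pm$, say $Q$, has $\nu_Q=1$. The other contributes a function of degree $-1$ without poles, which is zero. Then $I_0(Q,v)=I_0(Q,v^Q)\ne0$, contrary to Theorem~\ref{thm:parity}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The relevant polynomials are
\begin{gather*}
R_{11}=J+1,\qquad R_{13}=J+2,\qquad R_{17}=J^2+5J+1,\\
R_{19}=J^2+7J+3,\qquad R_{23}=J^3+12J^2+14J+1,\\
R_{29}=J^4+22J^3+66J^2+30J+1 .
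\end{gather*}
The last three have no roots modulo $p$. The discriminant of $R_{29}$ is the non-residue $18$ modulo $29$, so $R_{29}$ is not a product of two irreducible quadratics. Thus $R_p$ is irreducible modulo $p$, except that $R_{17}\equiv(J-5)(J-7)$. Condition \eqref{eqn:H} holds in all six cases.

Theorem~\ref{thm:one} covers $p=13$ and $p=19$. Let $p\in\{11,17,23,29\}$, and suppose that $P$ is as in Section 3. We know \eqref{eqn:rational} unless $p=17$.

\begin{lemma}\label{lem:17}
For $p=17$, the multiplicity $n_Q$ is constant on the residual points. Hence \eqref{eqn:rational} holds.
\end{lemma}
\begin{proof}
Let $r=(4,-5,1)\equiv4\cdot(1,3,-4)$, so that $C_r$ is the curve $y^{17}=x(1-x)^3$. We first show that $\dim M_r\le1$. We use two results on the Jacobian $\calJ$ of $y^p=x^a(1-x)^b$, where $0<a,b,a+b<p$ and $c=-a-b$; both are recalled in \cite{MT}.
\begin{itemize}
\item (Faddeev~\cite{Fad}.) The group $\delta(\calJ(K_p))$ consists of classes of units congruent to $1$ modulo $\pi^{(p-1)/2}$.
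\item (McCallum~\cite{Mc88}.) Suppose that $p\equiv1\pmod4$ is regular and that $-2abc\big((a^ab^bc^c)^{p-1}-1\big)/p$ is a non-zero square modulo $p$. Then the $(1-\zeta)$-torsion of the Shafarevich--Tate group of $\calJ$ over $K$ has order at least $p^2$.
\end{itemize}
By the first result and regularity, the $(1-\zeta)$-Selmer group consists of classes of units, injects into $K_p^*/K_p^{*p}$, and lies in the eigenspaces of $\mathrm{Gal}(K/\Q)$ with indices $8,10,12,14$. So it has dimension at most $4$. For $(1,3,-4)$ the quantity in the second result is $9$ modulo $17$. Hence $\calJ_r(K)/(1-\zeta)\calJ_r(K)$ has dimension at most $2$, and torsion accounts for one dimension. So $\calJ_r(K)$ has rank at most $1$ over $\Z[\zeta]$. The Galois action is semilinear, so $\calJ_r(\Q)$ has rank at most $1$, and $\dim M_r\le1$.

Let $O_5$ and $O_7$ be the sums of the residual points with $J\equiv5$ and $J\equiv7$, and suppose that they have different multiplicities in $D_0$. The divisors $D$, $O_5+O_7$ and $P_++P_-$ are rational, and $\log(D-D_0)\equiv0\pmod p$. So $M_r$ contains both $\log(P_++P_--2B)$ and $\log(O_7-6B)$.

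Put $f=1/\ell=1/(X-4)$. Then $A_{-1}/\ell^p=f^p-f$. By \eqref{eqn:IQ}, the values of $-I_{-2}$ and $-I_{-3}$ on our two vectors are the sums, over the corresponding points, of
\[
\theta f=3f^3+9f^2+f,\qquad\theta^2f=10f^5+16f^4+4f^3+10f^2+f .
\]
The values of $f$ at $P_\pm$ are the roots of $f^2-2f-4$, with first five power sums $2,12,15,10,12$. Its values on $O_7$ are the roots of
\[
f^6+3f^5+3f^4+3f^3+10f^2+10f+1,
\]
with first five power sums $14,3,8,4,3$. We obtain the pairs $(2,3)$ and $(14,0)$. They are linearly independent, a contradiction.
\end{proof}

The points $P_\pm$ are conjugate over $\Q_p$ and come under Lemma~\ref{lem:poles}(ii). Let $\mu$ be their common value of $\nu_Q$, and let $\nu_1,\nu_2,\nu_3$ be the values at the cusps. Then
\begin{equation}\label{eqn:count}
2\mu+\nu_1+\nu_2+\nu_3\le p-2 .
\end{equation}
Write $I_j$ for the rational function representing $I_j(r,v)$. Both $I_0$ and $I_1$ have at least $p-2$ zeros. The residual points give no poles of $I_1$ or $I_3$.

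If $\mu\le1$, then $I_0$ has between $1$ and $p-2$ poles, and so has too few zeros. If $\mu=2$ or $3$, then $I_1$ has
\[
4\mu-6+\sum_i\max(\nu_i-1,0)
\]
poles. This number is positive and less than $p-2$, so $I_1$ has too few zeros. We may therefore assume that $\mu\ge4$.

\medskip
\noindent\emph{The principal parts at $P_\pm$.} Write $r=U(1,\omega,\omega^2)+V(1,\omega^2,\omega)$, and put $U=1$, $V=\rho$. Then $L(\F_p)$ is given by $\rho^{p+1}=1$, the cusps by $\rho^3=-1$, and the points with two equal coordinates by $\rho^3=1$. Parametrize $T$ in the same way by $t$. We find
\[
A_{-1}=\frac{t^{p+1}-1}{t-\rho},\qquad\theta=-\frac{1+t^3}{3(t-\rho)}\frac d{dt}.
\]
Hence, for $1\le i\le\mu$, the function $A_{-i}(r,P_+)$ is a constant multiple of the reduction of
\[
G_i=\Big(\frac{1+t^3}{t-\rho}\frac d{dt}\Big)^{i-1}\frac1{t-\rho}\,\bigg|_{t=0}\in\Z[\rho^{-1}].
\]
The form $\ell_r(P_+)^p$ is a multiple of $U$. So by \eqref{eqn:noncusp} the principal part of $I_j$ at $\rho=0$ is a linear combination of $G_1,\dots,G_{\mu-j}$.

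To compute $G_i$, put $A=\int_0^tdt/(1+t^3)$ and
\[
S=\int_0^t\frac{(t-\rho)\,dt}{1+t^3}=-\rho A+\frac{A^2}2+\frac{A^5}{20}+\frac{3A^8}{224}+\cdots .
\]
Then $G_i$ is the value of $d^iA/dS^i$ at $S=0$. Lagrange inversion shows that for $i\le10$ it is a multiple of $\rho^{1-2i}(1+\kappa_i\rho^3+\kappa_i'\rho^6)$, where $\kappa_i=\kappa_i'=0$ for $i\le4$, and
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
i&5&6&7&8&9&10\\\hline
\kappa_i&\frac2{35}&\frac2{15}&\frac{12}{55}&\frac4{13}&\frac25&\frac{42}{85}\\
\kappa_i'&0&0&0&\frac4{1001}&\frac{356}{25025}&\frac{1236}{38675}
\end{array}
\]
Modulo $29$ the two rows are $10,4,-4,7,12,8$ and $0,0,0,8,-4,1$.

Let $\sum_{e\le n}\lambda_e\rho^{-e}$ be the principal part of $I_j$, where $n=2(\mu-j)-1$. We shall always have $n\le19$. Then $\lambda_n\ne0$, and for each even $e<n$ there is a linear equation $(E_e)$, namely $\lambda_2=0$, $\lambda_4=0$, and
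\[
(E_{2i-4})\qquad\lambda_{2i-4}=\kappa_i\,(\lambda_{2i-1}-\kappa'_{i+3}\lambda_{2i+5})\qquad(i\ge5).
\]
Terms $\lambda_e$ with $e>n$ are omitted, so $(E_{n-1})$ reads $\lambda_{n-1}=0$. Exchanging $\omega$ and $\omega^2$ shows that the same equations hold at $P_-$, that is, after exchanging $U$ and $V$. The two systems together are preserved by permutations of $a,b,c$.

\medskip
\noindent\emph{Reduction to a finite list.} Take $j=3$, so that $n=2\mu-7\le p-10$. By Lemmas~\ref{lem:I3} and~\ref{lem:poles},
\[
I_3=\frac{U^{p+1}-V^{p+1}}{U^6-V^6}\cdot\frac{N(U,V)}{(UV)^n\,\Pi},\qquad\deg N=2n+\deg\Pi+7-p .
\]
Here $N$ is a form and $\Pi$ is the monomial in $a,b,c$ with exponents $\max(\nu_i-3,0)$. We are free to multiply $N$ and $\Pi$ by a further monomial. Write $N=\sum N_i\rho^i$, so that $N_0\ne0$. For $0\le i<n$,
\begin{equation}\label{eqn:lambda}
\lambda_{n-i}\ \text{ is the coefficient of $\rho^i$ in }\ \frac N{(1-\rho^6)\,\Pi}.
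\end{equation}
If $k$ of the $\nu_i$ exceed $3$, then \eqref{eqn:count} gives $k\le\deg\Pi\le p-9-n-3k$. Since $\deg N\ge0$, after permuting $a,b,c$ and enlarging $\Pi$ we are in one of the following cases.
\begin{enumerate}
\item[(a)] $5\le n\le p-12$, $\ \Pi=(1+\rho)^{p-12-n}$, $\ \deg N=n-5$.
\item[(b)] $p\ge17$, $\ n=p-10$, $\ \Pi=1$, $\ \deg N=p-13$.
\item[(c)] $p=29$, $\ n=11$, $\ \Pi=a^2bc=(1+\rho)(1+\rho^3)$, $\ \deg N=4$.
\item[(d)] $p=29$, $\ n=9$, $\ \Pi=b^4c$ or $b^3c^2$, $\ \deg N=1$.
\end{enumerate}
None of these has $p=11$, so that exponent is settled.

In case (d), write $\Pi=b^{e_1}c^{e_2}$. The equation $(E_8)$ at $P_+$ and at $P_-$ gives
\[
N_1=(e_1\omega+e_2\omega^2)N_0,\qquad N_0=(e_1\omega^2+e_2\omega)N_1 .
\]
So $e_1^2-e_1e_2+e_2^2\equiv1\pmod{29}$, whereas this number is $13$ or $7$.

In the other cases $\Pi$ is symmetric in $U$ and $V$. So both of $N(U,V)\pm N(V,U)$ satisfy the equations $(E_e)$, and one of them has a non-zero constant term. We may therefore assume that $N_0=1$ and that $N$ is symmetric or antisymmetric.

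In case (c), if $N$ is symmetric then $(E_{10})$ and $(E_8)$ force $N=1+\rho-4\rho^2+\rho^3+\rho^4$. This gives $\lambda_6=8$ and $\lambda_9=-4$, contrary to $(E_6)$. If $N$ is antisymmetric then $(E_{10})$ forces $N=1+\rho-\rho^3-\rho^4$. This gives $\lambda_8=-2$, contrary to $(E_8)$.

\medskip
\noindent\emph{The exponents $23$ and $29$.} First consider case (a) with $\Pi\ne1$. If $n=5$ then $\lambda_4=-\deg\Pi\ne0$. Let $n\ge7$. For symmetric $N$ the equations $(E_{n-1}),\dots,(E_6)$ have a unique solution, and for antisymmetric $N$ so do $(E_{n-1}),\dots,(E_8)$. The table gives these solutions up to the middle coefficient. Its columns headed $\lambda_4$ and $(E_6)$ give the left side minus the right side of the next equation, which is never zero.
\[
\begin{array}{cc|lc|lc}
p&n&\text{symmetric }N&\lambda_4&\text{antisymmetric }N&(E_6)\\\hline
23&7&1,4&16&1,0&19\\
23&9&1,2,0&8&1,2,0&19\\
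29&7&1,10&1&1,0&19\\
29&9&1,8,28&15&1,8,0&5\\
29&11&1,6,7,5&23&1,6,11,0&17\\
29&13&1,4,26,22,4&9&1,4,9,12,0&16\\
29&15&1,2,27,1,22,12&18&1,2,10,25,23,0&22
\end{array}
\]

There remain four cases with $\Pi=1$. In each, \eqref{eqn:lambda} gives $\lambda_{n-i}=N_i+N_{i-6}+N_{i-12}+\cdots$, and $N_1=0$.

If $p=23$, then $(n,\deg N)$ is $(11,6)$ or $(13,10)$. In both cases $N_9=0$, so $\lambda_{n-9}=\lambda_{n-3}$. But $\lambda_{n-9}=0$, whereas $\lambda_{n-3}$ is $\kappa_6$ or $\kappa_7$.

If $p=29$ and $n=17$, then $\deg N=12$. We have $N_3=\kappa_9\ne0$ and $\lambda_8=\lambda_2=N_9+N_3=0$. So $N$ is antisymmetric, $N_6=0$ and $\lambda_{11}=1$. Now $(E_8)$ reads $0=\kappa_6(1-\kappa_9')$, which is false.

If $p=29$ and $n=19$, then $\deg N=16$ and $N_{15}=0$. Hence $\lambda_{10}=\lambda_4=N_9+N_3=0$, and $\lambda_6=N_{13}+N_7=\pm(N_3+N_9)=0$. Since $\kappa'_{10}=1$, the equation $(E_{10})$ gives $N_6=0$. So $N_{10}=0$ and $\lambda_9=\lambda_{15}=N_4$. Since $\kappa_8'\ne1$, the equation $(E_6)$ gives $N_4=0$. Then $(E_{12})$ gives $N_7=0$, whence $N_9=N_3=0$. This contradicts $(E_{16})$.

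\medskip
\noindent\emph{The exponent $17$.} Cases (a) and (b) correspond to $\mu=6$ and $\mu=7$. Here we take $j=1$ instead, so that $n=2\mu-3$. By \eqref{eqn:count} and Theorem~\ref{thm:parity},
\[
I_1=\frac{U^{18}-V^{18}}{U^3+V^3}\cdot\frac{N(U,V)}{(UV)^n\,\Pi},
\]
where we may take $(n,\Pi,\deg N)$ to be $(9,(1+\rho)^2,5)$ or $(11,1,7)$. Now \eqref{eqn:lambda} holds with $1+\rho^3$ in place of $1-\rho^6$. As before, we assume that $N_0=1$ and that $N$ is symmetric or antisymmetric.

If $n=9$, then $(E_8)$ and $(E_6)$ force the coefficients of $N$ to be
\[
1,2,-1,-1,2,1\qquad\text{or}\qquad1,2,11,-11,-2,-1 .
\]
These give $\lambda_4=4$ and $\lambda_4=5$, contrary to $(E_4)$. If $n=11$, then $N_1=0$ and so $N_6=0$. Therefore $\lambda_2=-\lambda_5=\lambda_8=\kappa_6\ne0$, contrary to $(E_2)$.

Every case leads to a contradiction, so $P$ does not exist. This proves Theorem~\ref{thm:main}. \qed

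\bigskip

\noindent\textbf{Remark.}
The only real points of $F\cap L$ are the cusps. So, for the six exponents of Theorem~\ref{thm:main}, Fermat's Last Theorem holds over every number field of degree at most $p-2$ that has a real embedding, and in particular over every field of odd degree at most $p-2$. Our argument does not settle $p=31$. The polynomial $R_{31}=J^4+26J^3+99J^2+66J+5$ has the root $-6$ modulo $31$, and we have no substitute there for Lemma~\ref{lem:17}.

\end{document}
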